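\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Equ{\operatorname{Equ}}
\newcommand\at{\operatorname{at}}
\newcommand\set[1]{\{#1\}}
\newcommand\res[2]{{#1\rceil_{#2}}}
\newcommand\ideal{\mathord{\downarrow}}
\newcommand\filter{\mathord{\uparrow}}

\begin{document}
\title[Ideals of three-generated lattices]{Ideals of three-generated lattices and the first $\omega$-Erd\H os cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a sufficiently large finite set, or an infinite set smaller than the first $\omega$-Erd\H os cardinal $\kappa(\omega)$. We prove that, after three points are added to $A$, there are three equivalences that completely generate a lattice containing every equivalence of $A$. Two points do not suffice. If $|A|\geq\kappa(\omega)$, then the equivalence lattice of $A$ cannot be embedded in any algebraic lattice with a countable complete generating set. It follows that an infinite equivalence lattice is completely generated by four elements if and only if its base set is smaller than $\kappa(\omega)$. Moreover, every finite lattice is an \emph{ideal} of a finite three-generated lattice, and analogous statements hold for countable lattices with zero and for algebraic lattices smaller than $\kappa(\omega)$. These results strengthen theorems of G.~Cz\'edli, which give sublattices and stop at the first inaccessible cardinal.
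\end{abstract}

\maketitle

\section{Introduction and results}
By a \emph{complete sublattice} of a complete lattice we mean a nonempty subset closed under the joins and meets of its nonempty subsets. A set \emph{completely generates} the least complete sublattice that includes it. Crawley and Dean~\cite[Theorem 7]{crawleydean} embedded each countable lattice in a three-generated lattice, and each lattice in one that is completely generated by three elements. Cz\'edli~\cite{czgthree} showed that finiteness and algebraicity can be retained. His main theorem concerns the lattice $\Equ(A)$ of all equivalences of a set $A$. It says that if $|A|\geq3$ is \emph{accessible}, that is, no strongly inaccessible cardinal is $\leq|A|$, then $\Equ(A)$ is isomorphic to a complete sublattice of a completely three-generated complete sublattice of some $\Equ(B)$. Here $B$ is finite if $A$ is, and $|B|=|A|$ otherwise. Accessibility is inherited from \cite{czgfour,czgooptwo}, where $\Equ(A)$ is shown to be completely generated by four elements under this hypothesis. We know of no earlier result that takes either theorem beyond the accessible cardinals.

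We determine exactly the cardinals for which these two theorems hold. We also strengthen the conclusion of the first one, for finite and infinite sets alike: $\Equ(A)$ becomes a principal ideal, and $B$ has only three points outside $A$.

Some terminology is needed. An \emph{algebraic} lattice is a complete lattice in which every element is a join of compact elements. We write $\lambda\to(\omega)^{<\omega}_\mu$ if every colouring of the finite subsets of $\lambda$ with $\mu$ colours admits an infinite $Y\subseteq\lambda$ such that the colour of a finite subset of $Y$ depends only on its size. Call a cardinal $\lambda$ \emph{small} if $\lambda\to(\omega)^{<\omega}_2$ fails. The least cardinal that is not small, if there is one, is the \emph{first $\omega$-Erd\H os cardinal} $\kappa(\omega)$. Thus ``small'' means ``less than $\kappa(\omega)$'', which is no restriction if $\kappa(\omega)$ does not exist. All accessible cardinals are small. So are the first inaccessible and the first weakly compact cardinal, whenever they exist; see \cite{eklofshelah,kanamori}.

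For $A\subseteq B$, we identify an equivalence of $A$ with the equivalence of $B$ obtained by adding singleton blocks. In this way, $\Equ(A)$ is a principal ideal of $\Equ(B)$.

\begin{theorem}\label{thmmain}
There is a natural number $n_0$ such that the following hold for every set $A$ with $|A|\geq n_0$.
\begin{enumerate}[\upshape(i)]
\item If $|A|$ is small, $A\subseteq B$, and $|B\setminus A|=3$, then $\Equ(B)$ has a complete sublattice $K$ that is completely generated by three elements and includes $\Equ(A)$. In particular, $\Equ(A)$ is a principal ideal of $K$.
\item If $A\subseteq B$ and $|B\setminus A|\leq2$, then $\Equ(B)$ has no such complete sublattice.
\item If $|A|$ is not small, then $\Equ(A)$ is not isomorphic to a sublattice of any algebraic lattice that has a complete generating set of small cardinality.
\end{enumerate}
\end{theorem}

Since a set with fewer than $n_0$ elements can be enlarged, part (i) contains the main theorem of \cite{czgthree}. Complete sublattices of algebraic lattices are algebraic, so part (iii) shows that the conclusion of that theorem fails for every cardinal that is not small. We make no attempt to optimize $n_0$. The corollaries use the following additional properties of our generators. The equality relation is denoted by $\Delta$.

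\begin{proposition}\label{propmore}
In Theorem~\ref{thmmain}\textup{(i)}, the generators $\xi,\psi,\zeta$ of $K$ can be chosen so that any two of them meet in $\Delta$ and the following hold.
\begin{enumerate}[\upshape(a)]
\item There is a $\delta$ such that $\set{\xi,\psi,\zeta,\delta}$ completely generates $\Equ(B)$ and $\psi<\delta$ is the only comparability in this set.
\item There are atoms $p_i\leq\xi$ and $q_i\leq\psi$ of $\Equ(A)$, $i\in J$, such that $(p_i\vee q_i)\wedge(p_j\vee q_j)=\Delta$ for $i\neq j$. Here $|J|=|A|$ if $A$ is infinite, and $|J|\geq\sqrt{|A|}-1$ otherwise.
\item If $|A|=\aleph_0$, then every atom of $\Equ(A)$ lies in the sublattice generated by $\set{\xi,\psi,\zeta}$ in the ordinary sense.
\end{enumerate}
\end{proposition}

The first corollary extends the theorems of \cite{czgfour} and \cite{czgooptwo} as far as possible.

\begin{corollary}\label{corfour}
For an infinite set $B$, the following are equivalent.
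\begin{enumerate}[\upshape(i)]
\item $|B|$ is small.
\item $\Equ(B)$ is completely generated by four elements, exactly two of which are comparable.
\item $\Equ(B)$ has a countable complete generating set.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{propmore}(a) leads from (i) to (ii), and (ii) implies (iii). As $\Equ(B)$ is algebraic, Theorem~\ref{thmmain}(iii) leads from (iii) to (i).
\end{proof}

\begin{corollary}\label{coralg}
Every algebraic lattice of small cardinality, or just with a complete generating set of small cardinality, is isomorphic to a principal ideal of an algebraic lattice that is completely generated by three elements.
\end{corollary}

The corresponding corollary in \cite{czgthree} assumes accessible cardinality and yields a complete sublattice. Our bound is sharp. The lattice of length two with $\kappa(\omega)$ atoms is algebraic but, by Lemma~\ref{lemerdos}, it is not even a sublattice of a completely three-generated algebraic lattice.

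\begin{proof}[Proof of Corollary~\ref{coralg}]
Let $G$ be a complete generating set of the algebraic lattice $L$, with $|G|$ small. Apply Proposition~\ref{propmore} to a set $A$ so large that some family $(g_i:i\in J)$ in $G$ lists each element of $G$ at least twice. Put $r_i=p_i\vee q_i$. For $\theta\in K$, define $f(\theta)\in L$ to be $0$ if no $r_i$ is below $\theta$, to be $g_i$ if $r_i$ is the only one below $\theta$, and to be $1$ otherwise. Then $f$ is isotone, $f(r_i)=g_i$, and $f(\xi)=f(\psi)=f(\zeta)=0$. Let
\[
M=\set{(\theta,l)\in K\times L: f(\theta)\leq l}.
\]
This subset of the algebraic lattice $K\times L$ is closed under all meets. It is also closed under directed joins, because the $r_i$ are compact. Hence $M$ is an algebraic lattice. The join of a family $(\theta_s,l_s)$ in $M$ is $(\bigvee\theta_s,\ f(\bigvee\theta_s)\vee\bigvee l_s)$.

Let $K'$ be the complete sublattice of $M$ completely generated by $(\xi,0)$, $(\psi,0)$, and $(\zeta,0)$; it is algebraic. The first projection maps $K'$ onto $K$. So $K'$ contains some $(p_i,l)$, and therefore $(p_i,l)\wedge(\xi,0)=(p_i,0)$. Likewise, it contains $(q_i,0)$, and so it contains the join $(r_i,g_i)$ of these two elements. If $i\neq j$ and $g_i=g_j$, then $(r_i,g_i)\wedge(r_j,g_j)=(\Delta,g_i)$. Thus $\set\Delta\times G\subseteq K'$. Consequently, $K'$ includes $\set\Delta\times L$, which is a principal ideal of $M$ isomorphic to $L$.
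\end{proof}

\begin{corollary}\label{corideal}
Every finite lattice is isomorphic to an ideal of a finite three-generated lattice. An arbitrary lattice is isomorphic to an ideal of a three-generated lattice if and only if it is countable and has a least element.
\end{corollary}

In particular, a finite three-generated lattice can have arbitrarily many atoms, and an infinite one can have $\aleph_0$ atoms. The examples in \cite{czgatoms} and \cite{czgcoatoms}, which study this number, have at most eighteen.

\begin{proof}[Proof of Corollary~\ref{corideal}]
For a finite $L$, use a finite $A$ in the previous proof. Let $L$ be countable with a least element. After adjoining a top, we may assume that $L$ is bounded. Repeat the previous proof with $G=L$ and $|A|=\aleph_0$, using only finite joins and meets and ordinary generation. This is possible by Proposition~\ref{propmore}(c). Conversely, a three-generated lattice is countable and has a least element, and its ideals inherit both properties.
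\end{proof}

\subsection{Outline, prerequisites, and method}
Section~\ref{secproof} proves Theorem~\ref{thmmain} and Proposition~\ref{propmore}. The construction has three stages. Labelled trees give a large equivalence lattice from finitely many generators. Ladders reduce the number of generators to three, at the price of many auxiliary points. A grid and three further points then allow us to generate all equivalences on the auxiliary points as well. Apart from elementary lattice theory, we use Skolem hulls and a few published results, which are stated where they are needed.

Several ideas have earlier sources. Attaching symmetric auxiliary graphs to related pairs is the method of \cite{czgthree}, whose graphs are due to Skublics; our graphs and terms are different. Moving along a ladder and obtaining atoms one after another go back to Z\'adori~\cite{zadori}. The trees are Shelah's~\cite{shelah}. The role of $\kappa(\omega)$ is suggested by the work of Eklof and Shelah~\cite{eklofshelah} and G\"obel and Shelah~\cite{gobelshelah}, where it is the threshold for absolutely rigid modules. The use of indiscernibles for the upper bound in that setting is attributed to Schimmerling in \cite{eklofshelah}.

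\section{Auxiliary statements and the proofs}\label{secproof}
\subsection{Terms and atoms}
We write $\nabla_Y$ for the largest member of $\Equ(Y)$, $\at(a,b)$ for $\nabla_{\set{a,b}}$, $\res\theta Y$ for $\theta\wedge\nabla_Y$, and $a/\theta$ for the $\theta$-block of $a$.

A \emph{structure} is a set $D$ with three equivalences $\xi,\psi,\zeta$. For a lattice term $t(x,y,z)$, put $t^D=t(\xi,\psi,\zeta)$. A \emph{homomorphism} of structures is a map preserving each of the three equivalences. Induction on terms gives two facts. First, a homomorphism $D\to E$ sends $t^D$-related points to $t^E$-related points. Second, if $D$ is a disjoint union of structures, with no related pairs between different components, then $t^D$ can be computed componentwise.

We call a structure \emph{degenerate} if $\zeta=\xi\wedge\psi=\Delta$. We call it a \emph{triangle} if it has three points and $\xi,\psi,\zeta$ are the three atoms of its equivalence lattice.

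For four distinct points $b,b',c,c'$, we have
\begin{equation}\label{eqsquare}
\at(b,b')=\bigl(\at(b,c)\vee\at(c,b')\bigr)\wedge\bigl(\at(b,c')\vee\at(c',b')\bigr).
\end{equation}

\begin{lemma}\label{lemreach}
Let $S\subseteq B$ with $|S|\geq6$, and let $L$ be a sublattice of $\Equ(B)$ containing all atoms of $\Equ(S)$. Call $b\in B$ \emph{reached} if $\at(b,s)\in L$ for all $s\in S$.
\begin{enumerate}[\upshape(a)]
\item If $b$ and $b'$ are reached, then $\at(b,b')\in L$.
\item If $\mu,\nu\in L$, $\mu\wedge\nu=\Delta$, and both $b/\mu$ and $b/\nu$ contain reached points, then $b$ is reached.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eqsquare}. For (b), let $a\in b/\mu$ and $a'\in b/\nu$ be reached. We may assume that $b\notin\set{a,a'}$. Then $(a,a')\notin\mu\cup\nu$, and $e=\at(a,a')\in L$ by (a). The set
\[
Q=(a/\mu\cup a'/\mu)\cap(a/\nu\cup a'/\nu)
\]
consists of $a,a',b$, and possibly one more point $b'\in a'/\mu\cap a/\nu$. It is a block of $(\nu\wedge(\mu\vee e))\vee e$, and every other block of this equivalence lies in a $\nu$-block. Meeting with $\mu$, we obtain $\res\mu Q\in L$. Symmetrically, $\res\nu Q\in L$. For every $c\in S\setminus Q$,
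\[
\at(b,c)=\bigl(\res\mu Q\vee\at(a,c)\bigr)\wedge\bigl(\res\nu Q\vee\at(a',c)\bigr)\in L.
\]
There are at least two such points $c$, so $b$ is reached by \eqref{eqsquare}.
\end{proof}

\subsection{Finitely many generators from trees}
All our trees are rooted, and all their nodes have finite height. A homomorphism of labelled trees is a map, not necessarily injective, that preserves the root, the child relation, and the labels. We need the following theorem of Shelah~\cite{shelah}; see \cite[Theorem 2.1]{gobelshelah} for a formulation that includes it.
\begin{equation}\label{eqshelah}
\parbox{10.5cm}{For each infinite small cardinal $\lambda$, there are $\lambda$ trees, each with at most $\lambda$ nodes and labelled by natural numbers, such that none of them has a homomorphism to another one.}
\end{equation}

\begin{lemma}\label{lemtree}
For every small cardinal $\lambda\geq6$, there are sets $S\subseteq X$ with $|S|=|X|=\lambda$ and at most $18$ equivalences of $X$ that completely generate a lattice including $\Equ(S)$. If $\lambda\leq\aleph_0$, then ordinary generation suffices to obtain all atoms of $\Equ(S)$.
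\end{lemma}

\begin{proof}
If $|X|\leq\aleph_0$, then some sublattice of $\Equ(X)$ with at most four generators contains all atoms. This is due to Strietz~\cite{strietz} for finite $X$ and to Cz\'edli~\cite{czgsmall} for countably infinite $X$. So let $\lambda$ be uncountable.

Take pairwise disjoint trees as in \eqref{eqshelah}. To each node with label $n$, attach a \emph{tail}: a path of $n+1$ new nodes, beginning with a new child of that node. Let $V$ be the set of all nodes and $S$ the set of roots. There are four sorts of nodes: roots, other old nodes, last nodes of tails, and other new nodes. Sort and parity of height divide $V$ into at most eight \emph{classes}.

Let $X=V\cup\set{o_1,o_2}$ with two new points, and put $[Y]_k=\nabla_{Y\cup\set{o_k}}$ for $Y\subseteq V$ and $k\in\set{1,2}$. For $e\in\set{0,1}$, let $\pi_e$ be the least equivalence that relates each node whose height has parity $e$ to all its children. Let $L$ be completely generated by $\pi_0$, $\pi_1$, and the $[C]_k$, where $C$ is a class and $k\in\set{1,2}$.

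The family $\mathcal F=\set{Y\subseteq V:[Y]_1,[Y]_2\in L}$ contains the classes and is closed under intersections of nonempty subfamilies. Hence each node $v$ lies in a least member $N(v)$ of $\mathcal F$, and $N(v)$ is included in the class of $v$.

Let $v'$ be a child of $v$, let $C$ be the class of $v$, and let $e$ be the parity of the height of $v$. Denote by $Y$ the set of nodes in $C$ that have a child in $N(v')$. Each $\pi_e$-block contains at most one point of $C$, and so
\[
[Y]_k=[C]_k\wedge\bigl(\pi_e\vee[N(v')]_k\bigr)\qquad(k=1,2).
\]
Thus $v\in Y\in\mathcal F$. Therefore every node of $N(v)$ has a child in $N(v')$.

Now let $r\in S$ and $r'\in N(r)$; then $r'$ is a root. By recursion on height, we obtain a map $\varphi$ from the tree of $r$ to that of $r'$ that preserves the child relation and satisfies $\varphi(r)=r'$ and $\varphi(v)\in N(v)$ for all $v$. As $\varphi$ preserves sorts, it sends an old node $v$ to an old node, and the tail of $v$ onto the tail of $\varphi(v)$. So it preserves the original labels, and $r=r'$ by \eqref{eqshelah}. Hence $N(r)=\set r$, which means that $\at(r,o_1),\at(r,o_2)\in L$. By \eqref{eqsquare}, $\Equ(S)\subseteq L$.
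\end{proof}

\subsection{Three generators from ladders}
Put $g_i=x$ for even $i$ and $g_i=y$ for odd $i$.

\begin{lemma}\label{lemladder}
For every positive integer $N$, there are finite structures $D_i$, two-element subsets $R_i\subseteq D_i$, and terms $t_i(x,y,z)$, $1\leq i\leq N$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item In $D_i$, any two of $\xi,\psi,\zeta$ meet in $\Delta$, $\xi\vee\psi=\nabla_{D_i}$, and some automorphism interchanges the points of $R_i$.
\item The inequality $t_i\leq g_i\wedge(y\vee z)$ holds in all lattices.
\item The equivalence $t_i^{D_i}$ collapses $R_i$, while $t_i^{D_j}=\Delta$ for $j\neq i$.
\item If $D$ is degenerate, then $t_i^D=\Delta$. If $D$ is a triangle, then $t_i^D=g_i^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $x,y,z$ also as colours, and identify them with $0,1,2$ modulo $3$. A graph whose edges have these colours is a structure: the blocks of $\xi$, $\psi$, and $\zeta$ are the components of the respective colours.

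Fix a multiple $H\geq N+3$ of $3$, and put $\ell=H+4$. Let $h_i(0),\dots,h_i(\ell)$ be the sequence of integers that starts at $0$ and takes $i+2$ unit steps up, two steps down, and $H-i$ steps up. Then
\begin{equation}\label{eqheight}
h_i(0)=0,\qquad h_i(\ell)=H,\qquad 0<h_i(k)<H\ \text{ for }0<k<\ell.
\end{equation}
Let $w_i(k)$ be the colour $g_i+h_i(k)$ modulo $3$, so that $w_i(0)=w_i(\ell)=g_i$. For $k\geq1$, let $w_i^*(k)$ be the colour different from $w_i(k-1)$ and $w_i(k)$. With $\set{g_i,g_i'}=\set{x,y}$, define
\[
s_{i,0}=g_i\wedge(g_i'\vee z),\qquad s_{i,k}=w_i(k)\wedge\bigl(w_i^*(k)\vee s_{i,k-1}\bigr),\qquad t_i=s_{i,\ell}.
\]
The term $s_{i,k}$ is below $w_i(k)$ and below the join of the other two variables; this gives (b). By induction on $k$, its value is $\Delta$ in a degenerate structure and is that of $w_i(k)$ in a triangle; this gives (d).

The \emph{ladder} $E_j$ has vertex set $\set{0,\dots,\ell}\times\set{0,1}$. Its $n$-th \emph{rung} joins $(n,0)$ to $(n,1)$ and has colour $w_j(n)$. For $n\geq1$ and $e\in\set{0,1}$, a \emph{rail} of colour $w_j^*(n)$ joins $(n-1,e)$ to $(n,e)$. A rung and a rail with a common vertex have different colours. So each non-singleton block of $\xi$, $\psi$, or $\zeta$ is a rung or a path of rails, and any two of these equivalences meet in $\Delta$.

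To obtain $D_j$ from $E_j$, connect $(n-1,e)$ to $(n,e)$ by a new path with edge colours $x,y,x,y$ whenever the rail between them has colour $z$. Let $R_j$ be the last rung. Interchanging the two sides of the ladder gives the required automorphism. Each side is connected by $x$- and $y$-edges and $R_j$ has colour $g_j$, so $\xi\vee\psi=\nabla_{D_j}$.

Let $\theta\in\Equ(E_j)$, and let $d_1,d_2,d_3$ be the consecutive inner vertices of a new path. They are singleton blocks of $\zeta\vee\theta$, while $\set{d_1,d_2}$ is a block of $\psi\vee\theta$ and $\set{d_2,d_3}$ is a block of $\xi\vee\theta$. Also, the new path cannot be traversed in one colour. Hence, for distinct colours $g$ and $g'$, the value of $g\wedge(g'\vee\theta)$ is the same in $D_j$ as in $E_j$. Taking $\theta=\Delta$ completes the proof of (a). Starting with $\theta=\zeta$ and using induction, we see that $s_{i,k}^{D_j}=s_{i,k}^{E_j}$. So it suffices to verify (c) in the ladders.

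By induction on $k$, $s_{i,k}^{E_i}$ collapses the $k$-th rung: go round through the previous rung, or through the next one if $k=0$. This proves the first half of (c). For the second half, we claim that
\begin{equation}\label{eqwalk}
\parbox{10.5cm}{every non-singleton block of $s_{i,k}^{E_j}$ is a rung, and if the $n$-th rung is such a block, then there are $n_0,\dots,n_k=n$ such that consecutive members differ by $1$ and $w_j(n_r)=w_i(r)$ for all $r\leq k$.}
\end{equation}
Put $g=w_i(k)$. Two distinct vertices on a path of $g$-rails are separated by deleting two parallel $g$-rails, so the other two colours do not connect them. Thus every non-singleton block is a rung of colour $g$. This settles the case $k=0$.

Let $k>0$, and let the $n$-th rung be a block. Its ends are connected by a path made of $w_i^*(k)$-edges and rungs collapsed by $s_{i,k-1}^{E_j}$. Let the first rung on this path be the $n'$-th one. The rails between positions $n$ and $n'$ have colour $w_i^*(k)$, so the rungs from $n$ to $n'$ are coloured alternately by $w_i(k)$ and $w_i(k-1)$. Hence the $n'$-th rung is collapsed by $s_{i,k-1}^{E_j}$, and $|n-n'|$ is odd. Since $h_j$ has no three consecutive steps of alternating directions, $|n-n'|=1$. The induction hypothesis now gives \eqref{eqwalk}.

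Suppose that $t_i^{E_j}\neq\Delta$, and take $n_0,\dots,n_\ell$ from \eqref{eqwalk}. The numbers $h_j(n_r)-h_j(n_{r-1})$ and $h_i(r)-h_i(r-1)$ belong to $\set{1,-1}$ and are congruent modulo $3$, so they are equal. Therefore $h_j(n_\ell)-h_j(n_0)=H$, and \eqref{eqheight} forces $n_0=0$ and $n_\ell=\ell$. Then $n_r=r$ for all $r$, whence $h_i=h_j$ and $i=j$.
\end{proof}

The next lemma recovers finitely many given equivalences exactly, with all auxiliary points as singleton blocks.

\begin{lemma}\label{keylemma}
For every positive integer $m$, there is an integer $c$ with the following property. If $|X|\geq2$ and $\alpha_1,\dots,\alpha_m\in\Equ(X)$, then there are a structure $U\supseteq X$ with $|U|\leq c|X|$ and ternary terms $\widehat\alpha_1,\dots,\widehat\alpha_m,t$ such that:
\begin{enumerate}[\upshape(a)]
\item in $U$, any two of $\xi,\psi,\zeta$ meet in $\Delta$, $\xi\vee\psi=\nabla_U$, and $\psi\vee\zeta\geq\nabla_X$;
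\item $a/\mu\cap a'/\nu=\varnothing$ for distinct $a,a'\in X$ and all $\mu,\nu\in\set{\xi,\psi,\zeta}$;
\item $\widehat\alpha_j^{\,U}=\alpha_j$ for all $j$;
\item $t(\xi\vee\at(a,a'),\psi,\zeta)=\Delta$ for all $a,a'\in X$;
\item all these terms have value $\Delta$ in degenerate structures, and $t$ has value $\psi$ in a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Increasing $m$ by one, we may assume that $\nabla_X$ is among the $\alpha_j$. Apply Lemma~\ref{lemladder} with $N=4m+1$. Put $\beta_{2j-1}=\beta_{2j}=\alpha_j$. For $1\leq k\leq2m$, choose a forest on $X$ whose components are the $\beta_k$-blocks.

For each edge $uv$ of the $k$-th forest, we attach to $X$ a \emph{string of kind $k$}. It has \emph{joints} $u=v_0,v_1,\dots,v_6=v$ and six \emph{links}. The $r$-th link is a copy of $D_{2k}$ for odd $r$ and of $D_{2k+1}$ for even $r$, with its distinguished pair identified with $\set{v_{r-1},v_r}$. These two points are the \emph{ends} of the link, and its other points are \emph{inner}. No other identifications are made. Let $U$ be the resulting set, and let its three equivalences be generated by those of the links. Each forest has at most $|X|$ edges, so $|U|\leq c|X|$ with $c$ depending only on $m$.

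Within a link, the ends are related by exactly one of $\xi,\psi,\zeta$, and along a string this is alternately $\xi$ and $\psi$. So no single equivalence leads across two consecutive links. Consequently,
\begin{equation}\label{eqlocal}
\parbox{10.5cm}{the $\xi$-, $\psi$-, and $\zeta$-blocks of $a\in X$ contain, besides $a$, only points of the two links nearest to $a$ in strings that end at $a$.}
\end{equation}
This proves (b). Next, we show that
\begin{equation}\label{eqfold}
\parbox{10.5cm}{if $p\notin X$ lies in a string $\Gamma$ of kind $k$ and $q\in U\setminus\set p$, then some homomorphism from $U$ to $D_{2k}$ or $D_{2k+1}$ is constant on $X$ and separates $p$ from $q$.}
\end{equation}
Contract $X$ and all other strings to one point. Then $\Gamma$ becomes a ring of six links. Let $E$ and $E'$ be two of these links that are copies of the same $D_i$. The other four links form two arcs, each leading from an end of $E$ to an end of $E'$. Map $E$ isomorphically onto $D_i$, and map each arc to the image of the end of $E$ that it contains. The automorphism in Lemma~\ref{lemladder}(a) allows us to extend this map by an isomorphism $E'\to D_i$. The result is a homomorphism $U\to D_i$ that is constant on $X$.

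It remains to choose $E$ and $E'$. If $p$ or $q$ is an inner point of a link of $\Gamma$, let $E$ be such a link. Of the two candidates for $E'$, take one that has neither $p$ nor $q$ as an inner point. Our map is injective on $E$ and sends all points other than the inner points of $E$ and $E'$ into $R_i$, so it separates $p$ from $q$. Otherwise, $p$ and $q$ become distinct joints of the ring. They cut it into two parts, one of which has at least three links. Choose $E$ in the other part and $E'$ in this one. Then $p$ and $q$ lie on different arcs. This proves \eqref{eqfold}.

Since homomorphisms preserve terms, \eqref{eqfold} implies that
\begin{equation}\label{eqvanish}
\parbox{10.5cm}{if a term $s$ has value $\Delta$ in $D_{2k}$ and $D_{2k+1}$, then every point outside $X$ of a string of kind $k$ is a singleton block of $s(\xi\vee\at(a,a'),\psi,\zeta)$, for all $a,a'\in X$.}
\end{equation}
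Here $a=a'$ is allowed. Applying \eqref{eqvanish} to the meet of two variables and using (b), we obtain the first assertion of (a). The other two follow from Lemma~\ref{lemladder}(a)--(c), because one of the forests is a spanning tree of $X$. Put $t=t_1$. Then (d) follows from \eqref{eqvanish}, the inequality $t_1\leq y$, and $\res\psi X=\Delta$.

Let $U_k$ be the union of $X$ and the strings of kind $k$, and let $\rho_k=t_{2k}^U\vee t_{2k+1}^U$. By \eqref{eqvanish}, both joinands belong to $\Equ(U_k)$. By Lemma~\ref{lemladder}(c), $\rho_k$ collapses the joints of each string of kind $k$, so $\rho_k\geq\beta_k$. Extend the natural map $X\to X/\beta_k$ to $U_k$ by making it constant on each string of kind $k$. A $\xi$-block or $\psi$-block either lies in one string or is described by \eqref{eqlocal}. In both cases, the map is constant on the part of the block in $U_k$. As $t_{2k}^U\leq\xi$ and $t_{2k+1}^U\leq\psi$, the kernel of the map includes $\rho_k$. Thus $\res{\rho_k}X=\beta_k$. Since $U_{2j-1}\cap U_{2j}=X$, it follows that $\rho_{2j-1}\wedge\rho_{2j}=\alpha_j$. So (c) holds with
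\[
\widehat\alpha_j=(t_{4j-2}\vee t_{4j-1})\wedge(t_{4j}\vee t_{4j+1}).
\]
Finally, (e) follows from Lemma~\ref{lemladder}(d).
\end{proof}

\subsection{The obstruction at $\kappa(\omega)$}
We use the standard facts that $\kappa=\kappa(\omega)$, if it exists, is strongly inaccessible and satisfies $\kappa\to(\omega)^{<\omega}_\mu$ for every $\mu<\kappa$; see \cite[Section 7]{kanamori}.

\begin{lemma}\label{lemerdos}
Let $L$ be an algebraic lattice with a complete generating set $G$ of small cardinality, and let $o\in L$. If $E$ is a set of elements strictly above $o$, any two of which meet in $o$, then $|E|$ is small.
\end{lemma}

\begin{proof}
Suppose that $e_\alpha$, $\alpha<\kappa=\kappa(\omega)$, are distinct members of $E$. Choose compact elements $c_\alpha\leq e_\alpha$ with $c_\alpha\not\leq o$. They are pairwise incomparable.

Put $L_0=G$. For an ordinal $\gamma>0$, let $L_\gamma$ consist of the joins and meets of the nonempty subsets of $\bigcup_{\beta<\gamma}L_\beta$. The \emph{rank} of $b\in L$ is the least $\gamma$ with $b\in L_\gamma$. Expand the lattice $L$ by constants for the elements of $G$, a predicate for compactness, and the binary relation ``has smaller rank than''. Then add Skolem functions. The language has cardinality $|G|+\aleph_0$, so finite tuples have at most $2^{|G|+\aleph_0}<\kappa$ first-order types. The partition relation gives $\alpha_0<\alpha_1<\cdots$ such that the elements $d_n=c_{\alpha_n}$ form a sequence of order indiscernibles. Their Skolem hull $H$ is an elementary substructure of the expanded $L$, and $d_n\mapsto d_{n+1}$ extends to an elementary embedding $j\colon H\to H$. We claim that
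\begin{equation}\label{eqshift}
\text{if $a,b\in H$, $a$ is compact, and $a\leq b$, then $j(a)\leq b$.}
\end{equation}

We use induction on the rank of $b$. If $b\in G$, then $j(a)\leq j(b)=b$. Suppose that $b$ is a meet of elements of smaller rank and $j(a)\not\leq b$. Then there is a $b'\geq b$ of smaller rank with $j(a)\not\leq b'$. By elementarity, $b'$ can be chosen in $H$, contrary to the induction hypothesis.

Finally, let $b$ be a join of elements of smaller rank. Since $L$ is algebraic and $a$ is compact, there are $b_1,\dots,b_n\leq b$ of smaller rank and compact elements $a_i\leq b_i$ with $a\leq a_1\vee\dots\vee a_n$. For this fixed $n$, elementarity allows us to choose all these elements in $H$. The induction hypothesis gives $j(a)\leq j(a_1)\vee\dots\vee j(a_n)\leq b$. This proves \eqref{eqshift}.

Taking $a=b=d_0$, we obtain $d_1\leq d_0$, a contradiction.
\end{proof}

\subsection{The rest of the proofs}

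\begin{proof}[Proof of Theorem~\ref{thmmain}\textup{(i)} and Proposition~\ref{propmore}]
Put $\lambda=|A|$. Take a set $I$ with a distinguished element $0$, where $|I|=\lambda$ if $\lambda$ is infinite and $|I|=\lceil\sqrt\lambda\,\rceil$ otherwise. Let $c$ be the constant of Lemma~\ref{keylemma} for $m=18$. Choose $n_0\geq6$ so that $2c\lceil\sqrt n\,\rceil\leq n/2$ for all integers $n\geq n_0$. Lemma~\ref{lemtree}, applied to the cardinal $2|I|$, gives $S\subseteq X$ and $\alpha_1,\dots,\alpha_{18}\in\Equ(X)$, possibly with repetitions. Lemma~\ref{keylemma} then gives a structure $(U;\xi_U,\psi_U,\zeta_U)$ and terms $\widehat\alpha_j$ and $t$.

Let $W_0=(\set0\times I)\cup(I\times\set0)$. If $\lambda$ is infinite, put $W=I^2$. If $\lambda$ is finite, then $|W_0|<2|I|\leq|U|\leq\lambda/2$, so we can choose $W$ with $W_0\subseteq W\subseteq I^2$ and $|W|=\lambda-|U|\geq|U|$. The $i$-th \emph{row} of $W$ is $W\cap(\set i\times I)$, and its $i$-th \emph{column} is $W\cap(I\times\set i)$. We may assume that $A$ is the disjoint union of $U$ and $W$. Write $B\setminus A=F=\set{f_1,f_2,f_3}$.

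Fix distinct $a_1,a_3\in S$. The points of $S$ lie in distinct $\zeta_U$-blocks, and $|S\setminus\set{a_1}|=|W_0|$. Hence there is an injection $\iota\colon U/\zeta_U\to W$ that maps $\set{s/\zeta_U:s\in S\setminus\set{a_1}}$ onto $W_0$. Define $\xi,\psi,\zeta\in\Equ(B)$ as follows.
\begin{itemize}
\item The $\xi$-blocks are the $\xi_U$-blocks and the rows, except that $f_1$ is added to $a_1/\xi_U$, $f_3$ to $a_3/\xi_U$, and $f_2$ to row $0$.
\item The $\psi$-blocks are the $\psi_U$-blocks, the columns, $\set{f_1,f_2}$, and $\set{f_3}$.
\item The non-singleton $\zeta$-blocks are $\set{f_2,f_3}$ and the sets $Z\cup\set{\iota(Z)}$ for $Z\in U/\zeta_U$.
\end{itemize}
By Lemma~\ref{keylemma}(a) and (b), any two of these equivalences meet in $\Delta$. Let $K$ be completely generated by them. If $\lambda\leq\aleph_0$, let $L$ be the sublattice they generate in the ordinary sense; otherwise, let $L=K$. We show in three steps that $L$ contains all atoms of $\Equ(A)$.

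\emph{Step 1: the atoms of $\Equ(S)$.} By Lemma~\ref{keylemma}(a), $S$ lies in one block of $\psi\vee\zeta$. Using $\zeta$, $\psi$, and $\zeta$ in turn, we see that this block includes $W_0$, $W$, and $U$. So the blocks of $\psi\vee\zeta$ are $A$ and $F$, and
\[
\xi':=\xi\wedge(\psi\vee\zeta)=\res\xi A.
\]
The blocks of $\xi'\vee\psi$ are $U$, $W$, $\set{f_1,f_2}$, and $\set{f_3}$. Therefore
\[
\zeta':=\zeta\wedge(\xi'\vee\psi)=\zeta_U.
\]
The structure $(B;\xi',\psi,\zeta')$ is the disjoint union of $U$ and a degenerate structure on $W\cup F$. By Lemma~\ref{keylemma}(c) and (e), $\alpha_j=\widehat\alpha_j(\xi',\psi,\zeta')\in L$ for all $j$. Hence $L$ contains the atoms of $\Equ(S)$.

\emph{Step 2: the atom $\at(f_1,f_2)$.} By Step 1, $L$ contains
\[
\xi'':=\bigl(\xi\vee\at(a_1,a_3)\bigr)\wedge(\psi\vee\zeta)=\xi'\vee\at(a_1,a_3)\vee\at(f_1,f_3).
\]
The blocks of $\xi''\vee\psi$ are $U$, $W$, and $F$, so $L$ also contains
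\[
\zeta'':=\zeta\wedge(\xi''\vee\psi)=\zeta_U\vee\at(f_2,f_3).
\]
The structure $(B;\xi'',\psi,\zeta'')$ is the disjoint union of $(U;\xi_U\vee\at(a_1,a_3),\psi_U,\zeta_U)$, a degenerate structure on $W$, and a triangle on $F$. By Lemma~\ref{keylemma}(d) and (e), $\at(f_1,f_2)=t(\xi'',\psi,\zeta'')\in L$.

\emph{Step 3: the remaining atoms.} The equivalence $\mu=\xi\vee\at(f_1,f_2)\in L$ arises from $\xi$ by merging the block of $a_1$ with the block of row $0$. The $\zeta$-block of a point $w$ of row $0$ is $(s/\zeta_U)\cup\set w$ for some $s\in S\setminus\set{a_1}$. It is disjoint from $a_1/\xi$ by Lemma~\ref{keylemma}(b), and so is $f_2/\zeta=\set{f_2,f_3}$. Hence $\mu\wedge\zeta=\Delta$.

We now apply Lemma~\ref{lemreach}(b) repeatedly. The points of row $0$ are reached by means of $\mu$ and $\zeta$. Next, those of column $0$ are reached by means of $\psi$ and $\zeta$. Then all points of $W$ are reached by means of $\xi$ and $\psi$. At this stage, the $\zeta$-block of every point of $U$ contains a reached point. So a point of $U$ is reached as soon as it is $\xi$- or $\psi$-related to a reached point. Since $a_1$ is reached and $\xi_U\vee\psi_U=\nabla_U$, all of $U$ is reached. By Lemma~\ref{lemreach}(a), $L$ contains every atom of $\Equ(A)$. This proves Theorem~\ref{thmmain}(i) and Proposition~\ref{propmore}(c).

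For Proposition~\ref{propmore}(b), take $J=I\setminus\set0$, $p_i=\at((0,0),(0,i))$, and $q_i=\at((0,0),(i,0))$.

For Proposition~\ref{propmore}(a), let $\delta=\psi\vee\at(a_1,f_3)$. Then $\delta\wedge\zeta=\Delta$, and $\delta\wedge\xi=\Delta$ by Lemma~\ref{keylemma}(b). So $\psi<\delta$ is the only comparability. Apply Lemma~\ref{lemreach} to the lattice completely generated by the four equivalences. The point $f_3$ is reached by means of $\xi$ and $\delta$, then $f_2$ by means of $\xi$ and $\zeta$, and finally $f_1$ by means of $\xi$ and $\psi$. Hence this lattice is $\Equ(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}\textup{(ii)}]
We only need $|A|\geq6$. Suppose that $|B\setminus A|\leq2$ and that $\xi,\psi,\zeta\in\Equ(B)$ completely generate a lattice $K\supseteq\Equ(A)$. Then $\xi\wedge\psi\wedge\zeta=\Delta$. No generator is $\Delta$, since $|K|>5$.

We use the familiar observation that the union of a principal filter $\filter\theta$ and a principal ideal $\ideal\theta'$ is a complete sublattice; compare \cite{czgatoms}. Assume that such a union contains the generators and that $\theta\neq\Delta$. At most one atom of $\Equ(A)$ is in $\filter\theta$, and the others join to $\nabla_A$; hence $\nabla_A\leq\theta'$. Thus, for every permutation of the generators,
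\begin{equation}\label{eqprime}
\nabla_A\leq\psi\vee\zeta,\qquad\text{and}\qquad \xi\wedge\psi\neq\Delta\ \text{ implies }\ \nabla_A\leq\zeta.
\end{equation}

Suppose that $\xi\wedge\psi\neq\Delta$, so that $\nabla_A\leq\zeta$. If $\xi\wedge\zeta\neq\Delta$, then \eqref{eqprime} gives first $\nabla_A\leq\psi$ and then $\nabla_A\leq\xi$, which is impossible. So $\xi\wedge\zeta=\Delta$ and, symmetrically, $\psi\wedge\zeta=\Delta$. Each block of $\xi$ or $\psi$ therefore has at most one point in $A$. Hence at most four points of $A$ lie in non-singleton blocks of $\xi$ or $\psi$, contrary to $\nabla_A\leq\xi\vee\psi$. We conclude that any two generators meet in $\Delta$.

By Lemma~\ref{lemreach}, we may replace $A$ by the set of all reached points. After this, each point outside $A$ is related to points of $A$ by at most one generator.

Assume first that any two of $\res\xi A$, $\res\psi A$, and $\res\zeta A$ join to $\nabla_A$. Then
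\[
\set\Delta\cup[\res\xi A,\xi]\cup[\res\psi A,\psi]\cup[\res\zeta A,\zeta]\cup\filter\nabla_A
\]
is a complete sublattice, so it includes $K$. But it contains at most three atoms of $\Equ(A)$, a contradiction.

So we may assume that $\res\xi A\vee\res\psi A\neq\nabla_A$. By \eqref{eqprime}, there is a sequence with steps in $\xi\cup\psi$ connecting two points of $A$ that are not related by $\res\xi A\vee\res\psi A$. Take a shortest such sequence. Its inner points are outside $A$, and its steps alternate between $\xi$ and $\psi$. It cannot have just one step. Nor can it have two, as its inner point would then be related to $A$ by two generators. Up to symmetry, it is therefore of the form $a\mathrel\xi f\mathrel\psi f'\mathrel\xi a'$, where $B\setminus A=\set{f,f'}$.

It follows that $\set{f,f'}$ is a $\psi$-block and $\zeta\leq\nabla_A$. Together with \eqref{eqprime}, this gives
\[
\xi\vee\psi=\xi\vee\zeta=\nabla_B,\qquad \sigma:=\psi\vee\zeta=\nabla_A\vee\at(f,f').
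\]
The equivalence $\tau_1=\xi\vee\res\psi A$ separates $a$ from $a'$, and its join with $\at(f,f')$ is $\nabla_B$. So it has exactly two blocks, $Y\cup\set f$ and $Y'\cup\set{f'}$, where $Y$ and $Y'$ partition $A$. Put $\tau_0=\nabla_Y\vee\nabla_{Y'}$, $\tau_2=\tau_0\vee\at(f,f')$, and $\tau_3=\nabla_A$. Any two of $\tau_1,\tau_2,\tau_3$ meet in $\tau_0$. Also, $\tau_1\wedge\sigma=\tau_0$ and $\tau_2,\tau_3\leq\sigma$. These relations and the joins displayed above show that
\[
[\Delta,\tau_0]\cup[\xi,\tau_1]\cup[\psi,\tau_2]\cup[\zeta,\tau_3]\cup\set{\sigma,\nabla_B}
\]
is a complete sublattice, so it includes $K$. An atom $\at(b,b')$ with $b\in Y$ and $b'\in Y'$ can only belong to $[\zeta,\tau_3]$, and then it equals $\zeta$. As there is more than one such atom, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}\textup{(iii)}]
Suppose that $\Equ(A)$ is embedded in an algebraic lattice with a complete generating set of small cardinality. Apply Lemma~\ref{lemerdos} with $o$ the image of $\Delta$ and $E$ the set of images of the atoms. Since $|E|\geq|A|$, it follows that $|A|$ is small.
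\end{proof}

\end{document}
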